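# Closure domains rather than a circular phase in the two-dimensional dipolar ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical Heisenberg ferromagnet with weak dipolar interactions on an $L\times L$ square lattice with open boundaries. Simulations by Matsubara and Sasaki suggested that its ordered state is a smooth circular arrangement, whose order parameter $M_\phi$ approaches 1 at low temperature. We prove instead that $\limsup M_\phi\le\sinh^{-1}1=0.881\ldots$, however the limits $L\to\infty$ and $T\to0$ are taken. This is the value for Landau's four-domain pattern, and the Gibbs state converges to that pattern in a weak circular field. We also prove that the uniform magnetization is at most $C[\log\min(L,1/T)]^{-1/5}$.

PACS: 75.10.Hk, 75.60.Ch, 75.70.Ak

---

Magnetic order is often decided by a weak long-range force acting against a strong short-range one. In two dimensions a scalar antiferromagnetic $r^{-3}$ tail destroys the magnetization of Ising and Heisenberg ferromagnets [1]. Planar dipoles with restricted orientations can form stripes [2], and pure dipoles in three dimensions have orientational order [3]. In a ferromagnetic film the dipolar force is expected both to stabilize the order [4] and to divide a finite sample into closure domains [5]. The mathematical theory of these domains [6,7] concerns a continuum energy at zero temperature.

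Matsubara and Sasaki [8] asked which pattern a microscopic model produces. They found numerically that the uniform magnetization of a large open square is small, while its circular component $M_\phi$ is large. Four closure domains would give $M_\phi=\sinh^{-1}1$ at $T=0$. Their data pointed to 1, so they proposed a circular phase without domains. Later simulations examined vortex states and critical exponents [9]. Approximate calculations showed that fluctuations give the infinite monolayer easy axes along the lattice [10,11]. We know of no rigorous result on the pattern in the Gibbs state of the open sample. One obstacle is that the macroscopic demagnetizing energy is only of order $L$, while the thermal free energy is of order $L^2$.

In this letter we show that, for weak dipolar coupling, the circular arrangement is not the low-temperature state of a large sample. It is excluded by the stray field when $LT\le1$, and by an entropic anisotropy when $LT\ge1$. Both mechanisms give the same sharp bound on $M_\phi$. We also confirm the smallness of the uniform magnetization, uniformly in the size, by restoring reflection positivity up to the cost of a Néel wall.

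We start from unit spins $S_x\in\mathbb R^3$ on $\Lambda=\{1,\dots,L\}^2$, with the exchange constant and $k_B$ set to 1:

$$H=-\sum_{\langle xy\rangle}S_x\cdot S_y+D\sum_{x\ne y}S_x\cdot W(x-y)S_y-hL^2m_\phi,\qquad W(z)=\frac1{|z|^3}-\frac{3zz^{T}}{|z|^5}.\tag{1}$$

The model of Ref. [8] is $h=0$. Rescale the sample to $\Omega=(-\frac12,\frac12)^2$, and let $\sigma(r)$ equal $S_x$ on the square representing $x$. Put $\phi(r)=(-r_2,r_1,0)/|r|$ and $\mathbb A=\{\pm e_1,\pm e_2\}$. For $\psi\in C_c^\infty(\mathbb R^2)$ define

$$m_\phi=\int_\Omega\sigma\cdot\phi,\qquad P=\int_\Omega{\rm dist}^2(\sigma,\mathbb A),\qquad I_\psi=\int_\Omega\sigma\cdot\nabla\psi .$$

The order parameters are $M_u=\langle|\int_\Omega\sigma|\rangle$ and $M_\phi=\langle|m_\phi|\rangle$. The latter differs from the lattice sum of Ref. [8] by $O(1/L)$. All $I_\psi$ vanish exactly when the flux is closed, with no poles in the bulk or on the edges.

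Landau's pattern $\sigma_*(r)$ is the element of $\mathbb A$ nearest to $\phi(r)$. It consists of four triangular domains, and

$$m_*:=\int_\Omega\sigma_*\cdot\phi=8\int_0^{1/2}dr_1\int_0^{r_1}\frac{r_1\,dr_2}{|r|}=\sinh^{-1}1 .$$

Throughout, we write

$$N=\min(L,1/T),\qquad R=T^{31/30}L^2+\frac{L}{\log N}.$$

The following theorems hold for every fixed $D\in(0,D_0]$, where $D_0>0$ is an absolute constant, and for all sufficiently large $N$. Constants $c,C>0$ may depend on $D$, but not on $L$, $T$ or $h$.

**Theorem 1.** *Let $h=0$. Then*

$$\langle P\rangle\le C\Big(T^{1/30}+\frac1{LT\log N}\Big),\qquad\langle I_\psi^2\rangle\le C_\psi\Big(LT^{31/30}+\frac1{\log N}\Big).\tag{2}$$

*Moreover $\limsup_{N\to\infty}M_\phi\le m_*$. At fixed small $T$, $\limsup_{L\to\infty}M_\phi\le m_*+CT^{1/60}$.*

**Theorem 2.** *If $N\to\infty$ and $R/L^2\ll h\ll T+1/L$, then $\langle\int_\Omega|\sigma-\sigma_*|^2\rangle\to0$. In particular $M_\phi\to m_*$.*

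**Theorem 3.** *Let $h=0$. Then $M_u\le C(\log N)^{-1/5}$.*

The proofs use the Gibbs variational principle. Let $\mathcal S(\nu)\le0$ be the entropy of a law $\nu$ relative to normalized surface measure. It is subadditive, and the Gibbs state minimizes $\nu(H)-T\mathcal S(\nu)$. Smearing one prescribed spin over a cap of radius $T$ costs at most $CT\log(1/T)$ in free energy.

We write $\int_k$ for the normalized integral over the Brillouin zone. If $\mathcal T$ is the restriction to a finite set $B$ of a convolution with symbol $A>0$, Jensen's inequality in each eigenvector gives

$$\log\det\mathcal T\ge|B|\int_k\log A.\tag{3}$$

The first step is to separate a positive stray-field energy from $H$. Spread each moment $v_x$ uniformly over the prism of height $\tau$ centered on the unit square around $x$. Call the resulting density $\tilde v$, and put

$$Q(v)=4\pi D\sup_U\int_{\mathbb R^3}\big(2\tilde v\cdot\nabla U-|\nabla U|^2\big)=D\sum_{x,y}v_x\cdot G(x-y)v_y.\tag{4}$$

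This is $D$ times the Coulomb form of the charge $-{\rm div}\,\tilde v$, and $0\le Q(v)\le C\sum|v_x|^2$.

For $|z|\ge2$, $G(z)$ is the average of $W$ over two prisms. Hence $V=W-G$, with $W(0)=0$, is $O(\tau^2|z|^{-5})$ for $|z|\ge\tau$. A uniformly magnetized slab gives $\sum_zG=(4\pi/\tau)e_3e_3^T$. With $c_0=\sum_{z\ne0}|z|^{-3}$ and $\tau\ge3$, it follows that

$$\sum_zV(z)=-\frac{c_0}2+\kappa\,e_3e_3^T,\qquad\kappa=\frac{3c_0}2-\frac{4\pi}\tau\ge1.$$

For a rectangle $B$ define

$$K_B(v)=\frac12\sum_{\langle xy\rangle\subset B}|v_x-v_y|^2-\frac D2\sum_{x,y\in B}(v_x-v_y)\cdot V(x-y)(v_x-v_y)+D\kappa\sum_{x\in B}(v_x^3)^2,$$

$$X_B(v)=\sum_{\langle xy\rangle\subset B}|v_x-v_y|^2+\sum_{x\in B}(v_x^3)^2.$$

The edges involve the numbers $u_j=\sum_{z_1\ge j}(V_{22}-V_{11})$ and $u_j'=\sum_{z_1\ge j}(V_{22}-V_{33})$, which are $O(j^{-3})$. We have

$$\sum_{j\ge1}u_j=\frac12\sum_z|z_1|(V_{22}-V_{11})(z)=2\log\tau+O(1).$$

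Indeed, $W_{22}-W_{11}=3(z_1^2-z_2^2)/|z|^5$ gives the logarithm on $|z|\le\tau$. The in-plane entries of $G$ are $O(\tau^{-1}(1+|z|)^{-2})$ and contribute $O(1)$ there. The region $|z|>\tau$ also contributes $O(1)$.

We fix $\tau$ so that $\sum u_j\ge2$. The edge energy is

$$\Gamma(v)=D\sum_{\rm sides}\ \sum_{x:\,j\le L/5}\big[u_j(v_x\cdot\hat n)^2+u_j'(v_x^3)^2\big],$$

where $\hat n$ is the normal to the side and $j\ge1$ is the depth of $x$ from it.

**Lemma 1.** *Let $D$ be small and $h=0$. Then $K_B\ge cX_B$ for every rectangle. If $\Lambda$ is a rectangle with sides in $[L/2,2L]$, then*

$$H=\varepsilon_0|\Lambda|+\varepsilon_1|\partial\Lambda|+\mathcal E+O(1),\qquad\mathcal E=K_\Lambda+\Gamma+Q,\qquad K_\Lambda+\Gamma\ge cX_\Lambda,\tag{5}$$

*with constants $\varepsilon_0,\varepsilon_1$. Lay down a grid of $\ell\times\ell$ cells, $\ell$ large, at a uniformly random position. Call a cell inner if it lies in $\Lambda$ at distance at least $\ell$ from the boundary. Then*

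$$K_\Lambda+\Gamma\ge\mathbb E_{\rm grid}\sum_{B\ \rm inner}K_B-C\frac{\log\ell}\ell X_\Lambda.\tag{6}$$

*Proof.* Since $V$ is symmetric and even, $\sum_{x,y\in B}v_x\cdot V(x-y)v_y$ equals

$$-\frac12\sum_{x,y\in B}(v_x-v_y)\cdot V(x-y)(v_x-v_y)+\sum_{x\in B}v_x\cdot\Big[\sum_zV(z)-\sum_{y\notin B}V(x-y)\Big]v_x.$$

Thus on any rectangle

$$H=\varepsilon_0|B|+K_B+Q+O(|\partial B|),\qquad\varepsilon_0=-2-Dc_0/2.\tag{7}$$

The last term comes from the missing bonds and the sum over $y\notin B$. For $B=\Lambda$, replace the complement by four half-planes and discard depths $j>L/5$. The error is $O(1)$. For a half-plane the matrix is diagonal. Eliminating the tangential component by $|S_x|=1$ leaves a constant and $\Gamma$.

Let $C_0$ denote constants independent of $D$. Joining $x$ to $x+z$ by a lattice path shows that $\sum_x|v_{x+z}-v_x|^2$ is at most $2|z|^2$ times the sum over bonds. So the $V$ term of $K_B$ is at most $C_0D$ times the exchange term in absolute value.

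For a real sequence $a_j$, expand $a_j$ about $a_1$ and use $(a_j-a_1)^2\le j\sum_{i<j}(a_{i+1}-a_i)^2$. Since the $u_j$ sum to at least 1, the term in $a_1^2$ absorbs the cross terms, and

$$\sum_ju_ja_j^2\ge-C_0\sum_jj^{-1}(a_{j+1}-a_j)^2.$$

The same holds for $u'_j+\frac\kappa4\mathbf 1_{j\le j_0}$ if $j_0$ is a large absolute constant. With $d_x$ the distance to the complement of $\Lambda$, we obtain

$$\Gamma\ge-\frac{D\kappa}2\sum_{d_x\le j_0}(v_x^3)^2-C_0D\sum_{\langle xy\rangle}d_x^{-1}|v_x-v_y|^2.\tag{8}$$

This proves (5) for small $D$.

The grid separates $x$ from $x+z$ with probability at most $C\min(1,|z|/\ell)$. The separated $V$ terms therefore total at most $C\ell^{-1}\log\ell\,X_\Lambda$ on average. The cut bonds and the cells that are not inner absorb the part of (8) with $d_x<\ell$. The rest of (8) is $O(X_\Lambda/\ell)$. This proves (6). ∎

We next need walls of small energy, and use the logarithmic Néel profile familiar from micromagnetics [6,7]. Set $w=\lceil N^{1/200}\rceil$ and

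$$\lambda(t)=\Big[1-\frac{\log(1+t^2)}{\log(1+w^2)}\Big]_+ .$$

For $b\in[0,1]$, the wall is the in-plane unit field with normal component $n_\perp=b+(1-b)\lambda(t)$ and tangential component ${\rm sgn}(t)\sqrt{1-n_\perp^2}$. Here $t$ is the signed distance to the wall. Either component may also be reversed.

**Lemma 2.** *A wall along a lattice axis has energy $K+Q\le C/\log w$ per unit length. There is an in-plane unit field $n$ on $\Lambda$, equal to Landau's pattern farther than $w$ from the diagonals, with $\mathcal E(n)\le CL/\log N$.*

*Proof.* Since $1-n_\perp^2\ge(1-b)(1-\lambda)$, the profile satisfies

$$|n'|^2\le\frac{\lambda'^2}{1-\lambda}\le\frac C{(1+t^2)\log w}.\tag{9}$$

The radial extension of $\lambda$ to a half-plane has Dirichlet integral at most $C/\log w$. Hence $\int|k||\hat\lambda|^2dk\le C/\log w$.

Formula (4) also defines $Q$ for a continuum in-plane field $m$ spread over the slab. Integrating over the vertical wave number gives

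$$Q(m)\le C\int\frac{|k\cdot\hat m(k)|^2}{|k|(1+|k|)}\,d^2k\le C\|m\|_2^2.\tag{10}$$

Only $n_\perp$ carries charge in a straight wall, so its stray-field energy per unit length is at most $C/\log w$. By (9), the same bound holds for $K$ and for the squared $L^2$ error of sampling on the lattice. This proves the first claim.

Landau's pattern, extended by zero, carries no charge. Insert a wall with $b=1/\sqrt2$ along each half-diagonal, stopping $2w$ short of the center and of the corner. Each insertion adds a field $\mathbf 1_I(t')\beta(t)$, where $t'$ runs along the wall and $\beta$ is supported in $|t|\le w$.

In (10), the normal part of $\beta$ contributes at most $CL/\log w$. The tangential part contributes $O(w^2)$, because $|k'\hat{\mathbf 1}_I(k')|\le2$, $|\hat\beta|\le Cw$ and $\|\beta\|_2^2\le Cw$. The sampling error and $K$ are $O(L/\log w+w^2)$. Finally $\Gamma(n)=O(w)$, since $n$ is tangent to each side up to a depth equal to the distance from the nearer corner, less $O(w)$. ∎

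We now turn to the entropy. In the bulk, $K+Q$ has the symbol

$$\mathcal A(k)=\tfrac12\omega(k)+D\big(\hat W(k)+\tfrac{c_0}2\big),\qquad\omega=4-2\cos k_1-2\cos k_2 .$$

Let $e_\theta=(\cos\theta,\sin\theta,0)$ and $e'_\theta=e_{\theta+\pi/2}$. The two spin-wave branches are $A_\theta=e'_\theta\cdot\mathcal Ae_\theta'\ge\omega/4$ and $A_3=\mathcal A_{33}\ge D$. Put $g(\theta)=\frac12\int_k\log A_\theta$.

**Lemma 3.** *For small $D>0$, $g(\theta)-g(0)\ge c\sin^22\theta$.*

*Proof.* Write $A_\theta=\frac12\omega+D(a_0+a_1\cos2\theta+a_2\sin2\theta)$, where

$$a_1=\frac32\sum_{z\ne0}\frac{z_1^2-z_2^2}{|z|^5}\cos(k\cdot z),\qquad a_2=3\sum_{z\ne0}\frac{z_1z_2}{|z|^5}\cos(k\cdot z).$$

By Poisson summation, the coefficient of $D$ near $k=0$ is $2\pi(k\cdot e'_\theta)^2/|k|$ plus a smooth even function vanishing at 0.

We first justify an expansion in $D$. On $|k|\le1$, let $k$ be $p$ rotated through $\theta$. Then

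$$A_\theta=\tfrac12|p|^2+2\pi Dp_2^2/|p|+\Delta_0+D\Delta_1 .$$

Here $\Delta_0=O(|p|^4)$ and $\Delta_1=O(|p|^2)$, together with their $\theta$ derivatives. In this paragraph all constants are independent of $D$. The ratios $y=\partial_DA_\theta/A_\theta$ and $Y_j=\partial_\theta^jA_\theta/A_\theta$, $j=1,2$, obey

$$|y|\le C\min(|p|^{-1},D^{-1}),\quad|Y_j|\le C(|p|^2+D),\quad|\partial_DY_j|\le C,\quad\partial_D^2Y_j=-2y\,\partial_DY_j .$$

Since $\partial_\theta^2\log A_\theta=Y_2-Y_1^2$, its second $D$ derivative is bounded by the integrable function $C/|p|$. For $|k|>1$ all derivatives are bounded.

We may thus expand $g''$ to second order in $D$, integrating over circles first. By square symmetry the orders 0 and 1 vanish. Uniformly in $\theta$,

$$g''(\theta)=8\gamma D^2\cos4\theta+o(D^2),\qquad\gamma={\rm p.v.}\int_k\frac{a_1^2-a_2^2}{\omega^2}.$$

The function $g$ is even and has period $\pi/2$, so $g'(0)=g'(\pi/4)=0$. If $\gamma>0$, then $g'\ge\gamma D^2\sin4\theta$ on $[0,\pi/4]$ for small $D$, and the lemma follows.

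It remains to prove $\gamma>0$. Near zero, $a_1^2-a_2^2=\pi^2|k|^2\cos(4\arg k)+O(|k|^3)$. Hence $\gamma$ is the limit, as $\mu\downarrow0$, of the integral $\gamma_\mu$ with denominator $(\omega+\mu)^2$. Insert

$$|z|^{-5}={\rm const}\int_0^\infty t^{3/2}e^{-t|z|^2}dt,\qquad(\omega+\mu)^{-2}=\int_0^\infty se^{-s(\omega+\mu)}ds .$$

The two lattice directions then factorize. Let $p_s(n)$ be the Fourier coefficients of $e^{-2s(1-\cos k)}$. Let $(n,n')\in\mathbb Z^2$ have the law $\mathcal Z^{-1}e^{-tn^2-t'n'^2}p_s(n-n')$. With a positive constant,

$$\gamma_\mu={\rm const}\iiint se^{-\mu s}(tt')^{3/2}\mathcal Z^2\,u\;ds\,dt\,dt',\qquad u=\mathbb E[n^2n'^2]-\mathbb E[n^2]\,\mathbb E[n'^2]-2\,\mathbb E[nn']^2 .$$

For a centered Gaussian on a lattice $\mathcal L$, and linear forms $n,n'$, the cumulant $u$ is nonnegative. This is due to Regev and Stephens-Davidowitz [12], and we recall the argument. If $\xi,\xi'$ are independent samples, then $\xi+\xi'$ and $\xi-\xi'$ are independent and identically distributed given their common class in $\mathcal L/2\mathcal L$. Hence

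$$\mathbb E[F(\xi+\xi')F(\xi-\xi')]\ge(\mathbb EF(\xi+\xi'))^2 .$$

For $F=nn'$ this reads $u\ge0$.

As in Ref. [13], $p_s$ is the limit of the $M$-fold convolution of the law proportional to $(s/M)^{j^2}$ on $\mathbb Z$. With this convolution in place of $p_s$, our weight is a marginal of a Gaussian on $\mathbb Z^{M+1}$. Dominated convergence gives $u\ge0$ for all $s,t,t'$.

At $s=0$ and large $t+t'$ we have $u\sim2e^{-t-t'}>0$. So $u>0$ on an open set, and monotone convergence gives $\gamma>0$. ∎

From now on $D$ is fixed. The next lemma turns the spin-wave calculation into an inequality, in the spirit of rigorous treatments of order by disorder [14]. Put

$$f=T\Big[\log(4/T)+g(0)+\frac12\int_k\log A_3\Big],\qquad\ell=\lceil T^{-1/14}\rceil .$$

For an $\ell\times\ell$ cell $B$, define $Q_B$ by (4) with $U$ required to vanish outside the infinite vertical column over $B$. Let $E_B=K_B+Q_B$.

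**Lemma 4.** *For every law $\nu$ of the spins in $B$,*

$$\nu(E_B)-T\mathcal S(\nu)\ge\ell^2(f-CT^{31/30})+cT\sum_{x\in B}\nu\big({\rm dist}^2(S_x,\mathbb A)\big).\tag{11}$$

*Proof.* The form $E_B$ is bounded, is at least $cX_B$, and vanishes on constant in-plane fields. By the method of images, $Q_B$ is the interaction through $G$ of the cell with itself and with its successive reflections. In each reflection the normal spin component is kept and the other two are reversed. So the matrix of $E_B$ differs from the restriction of $\mathcal A$ by entries of total absolute sum $O(\ell\log\ell)$.

By the variational principle it suffices to bound the integral of

$$\exp\Big[-E_B/T+c_1\sum_x{\rm dist}^2(S_x,\mathbb A)\Big]$$

for a small $c_1>0$. The region $X_B>T\ell^3$ contributes at most $e^{-c\ell^3}$. This is negligible, because $\ell^2f/T=O(\ell^2\log\ell)$.

Elsewhere, let $\theta$ be the azimuth of one corner spin. All spins lie within $\epsilon=CT^{1/2}\ell^2=O(\ell^{-5})$ of $e_\theta$. Write $S_x=e_\theta+\xi_x+O(\epsilon^2)$, with $\xi_x$ in the span of $e_\theta'$ and $e_3$. Replacing $E_B(S)$ by $E_B(\xi)$ changes the exponent by $O(\ell^2\epsilon^3/T)=O(\ell)$. The Jacobian, and the replacement of $S_x$ by $e_\theta$ in the distance, give smaller errors. We are left with a Gaussian integral, in which one in-plane variable is pinned.

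Let $\mathcal M$ be its in-plane matrix before pinning. It annihilates constants, so the pinned determinant is $\ell^{-2}\det'\mathcal M$, where the prime omits the zero eigenvalue. Its $i$th nonzero eigenvalue is at least $ci/\ell^2$. With $\mu=\ell^{-1/2}$,

$$\log{\det}'\mathcal M\ge\log\det(\mathcal M+\mu)-C\mu\ell^2\log\ell\ge2\ell^2g(\theta)-C\ell^{3/2}\log\ell .$$

The second step replaces $\mathcal M$ by the restriction of $A_\theta$ and uses (3). The replacement costs at most the trace norm of the difference divided by $\mu$.

The out-of-plane matrix is bounded below by a constant, and is treated in the same way without $\mu$. Including the factor $(4\pi)^{-1}$ per spin, the integral is at most

$$\int d\theta\,\exp\Big\{-\ell^2\big[f/T+g(\theta)-g(0)-c_1{\rm dist}^2(e_\theta,\mathbb A)\big]+C\ell^{3/2}\log\ell\Big\}.$$

Lemma 3 and $\ell^{-1/2}\log\ell\le CT^{1/30}$ finish the proof. ∎

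These estimates combine into one inequality valid for all sizes.

**Lemma 5.** *For $0\le h\le T+1/L$,*

$$cTL^2\langle P\rangle+c_\psi L\langle I_\psi^2\rangle+hL^2(m_*-\langle m_\phi\rangle)\le C_\psi R.\tag{12}$$

*Proof.* We first show that the Gibbs state $\nu$ satisfies

$$\langle\mathcal E\rangle-T\mathcal S(\nu)-hL^2\langle m_\phi\rangle\le fL^2-hL^2m_*+CR.\tag{13}$$

Put $\mu=T^{1/10}$. Take three independent centered stationary Gaussian fields with spectral densities

$$\frac T{2(A_0+\mu)},\qquad\frac T{2(A_{\pi/2}+\mu)},\qquad\frac T{2A_3}.$$

Their covariances are $O(T/\mu)$. Let $n$ be the field of Lemma 2, and define $\xi_x\perp n_x$ as follows. Its in-plane component is the first field on the horizontally magnetized triangles and the second on the others. Its third component is the third field. The trial spins are

$$S_x=\frac{n_x+\xi_x}{|n_x+\xi_x|}=n_x+\xi_x+O(|\xi_x|^2).$$

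The area element is $(1+|\xi_x|^2)^{-3/2}d^2\xi_x$, and $\int_k\log(1+\mu/A_0)\le C\mu\log(1/\mu)$. Applying (3) to the covariances gives

$$-T\mathcal S\le L^2(f-T+CT^{31/30}).$$

In $\mathbb E\,\mathcal E(\xi)$, the bulk terms give at most $T$ per site. Edge terms, and pairs not in the same uniform domain, have total weight $O(wL+L\log L)$. Hence

$$\mathbb E\,\mathcal E(\xi)\le TL^2+CT\mu^{-1}(wL+L\log L)\le TL^2+CR.$$

Since $\mathcal E$ is a bounded nonnegative form and $\mathbb E\xi=0$,

$$\mathbb E\,\mathcal E(S)\le(1+T^{1/4})\big[\mathcal E(n)+\mathbb E\,\mathcal E(\xi)\big]+CT^{-1/4}(T/\mu)^2L^2\le TL^2+CR.$$

Also $\mathbb Em_\phi\ge m_*-C(w/L+T/\mu)$. This proves (13). With (5), it yields

$$\langle X_\Lambda\rangle\le C\big(L+TL^2\log(1/T)\big).\tag{14}$$

For the lower bound, put the origin at the center of the sample. Choose $\Psi\in C_c^\infty(\mathbb R^3)$ equal to $\psi(r_1,r_2)$ for $|r_3|\le1$, and let $\zeta(r)=\Psi(r/L)$. Then

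$$\int\tilde S\cdot\nabla\zeta=LI_\psi,\qquad\|\nabla\zeta\|_2^2=L\|\nabla\Psi\|_2^2,\qquad\|\Delta\zeta\|_2=L^{-1/2}\|\Delta\Psi\|_2 .$$

Suppose $L\le T^{-1/2}$. Testing (4) with a multiple of $\zeta$ gives $\mathcal E\ge Q\ge c_\psi LI_\psi^2$. Since $\mathcal S\le0$ and $TL^2\log(1/T)\le CR$, (13) implies (12).

Suppose $L>T^{-1/2}$. Let $U_0$ be the sum of the maximizers for $Q_B$ over the inner cells. Poincaré's inequality in each column gives $\|U_0\|_2\le C\ell\|\nabla U_0\|_2\le C\ell L$. Test (4) with $U_0+s\zeta$, where $s=I_\psi/\|\nabla\Psi\|_2^2$. The cross term is $2s\int U_0\Delta\zeta$, so

$$Q\ge\sum_{B\ \rm inner}Q_B+c_\psi LI_\psi^2-C_\psi\ell L^{1/2}.$$

Add (6), use subadditivity of the entropy, and apply (11) to each inner cell. The $O(\ell L)$ remaining sites cost $O(T\ell L\log(1/T))$. By (14), all errors are $O(R)$. Thus

$$\langle\mathcal E\rangle-T\mathcal S(\nu)\ge fL^2+cTL^2\langle P\rangle+c_\psi L\langle I_\psi^2\rangle-C_\psi R .$$

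Comparison with (13) proves (12). ∎

*Proof of Theorems 1 and 2.* At $h=0$, (12) gives (2). Pointwise, $|\sigma\cdot\phi|\le\sigma_*\cdot\phi+{\rm dist}(\sigma,\mathbb A)$. Hence $M_\phi\le m_*+\langle P\rangle^{1/2}$, which is the bound at fixed $T$.

Now let $N\to\infty$, with $h=0$ or with $h$ as in Theorem 2. By (12),

$$cTL^2\langle P\rangle+c_\psi L\langle I_\psi^2\rangle=o(TL^2+L).$$

Pass to a subsequence along which either $LT\ge1$ or $LT\le1$. We may also assume that the law of $\sigma$ converges on the weak-* compact unit ball of $L^\infty(\Omega)$.

If $LT\ge1$, then $\langle P\rangle\to0$, and the limit field takes values in the convex hull of $\mathbb A$. Therefore $\sigma\cdot\phi\le\sigma_*\cdot\phi$, with equality off the diagonals only for $\sigma=\sigma_*$.

If $LT\le1$, the limit field has $I_\psi=0$ for all $\psi$. Its in-plane part, extended by zero, is then $(\partial_2\chi,-\partial_1\chi)$, where $\chi$ is 1-Lipschitz and vanishes outside $\Omega$. Integration by parts gives

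$$m_\phi=\int_\Omega\frac\chi{|r|}\le\int_\Omega\frac{{\rm dist}(r,\partial\Omega)}{|r|}=m_* .$$

The last equality holds because the distance function generates $\sigma_*$. Equality throughout again forces $\sigma=\sigma_*$.

Both classes of limit fields are invariant under $\sigma\to-\sigma$. So $|m_\phi|\le m_*$ almost surely in the limit, which completes Theorem 1.

In Theorem 2, (12) also gives $\liminf\langle m_\phi\rangle\ge m_*$. The limit is therefore $\sigma_*$ almost surely. The identity $|\sigma-\sigma_*|^2=2-2\sigma\cdot\sigma_*$ turns weak convergence into the stated strong convergence. ∎

We next examine the uniform magnetization. For very large $L$, the error $T^{31/30}L^2$ in (12) exceeds the demagnetizing energy, so a different argument is needed. The dipolar interaction is reflection positive [3,15] under the map $\Theta$ that reflects sites across a line perpendicular to $e_1$ and sends $(S^1,S^2,S^3)$ to $(S^1,-S^2,-S^3)$. The exchange is not. We shall cut the exchange along a line, reflect, and repair the cut with a Néel wall.

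*Proof of Theorem 3.* Let $F_n=-T\log\int e^{-\mathcal E/T}$ on the $n\times L$ rectangle, $L/2\le n\le2L$. A smeared uniform state has $\mathcal E\le C(L\log L+TL^2)$. Hence on each of these rectangles

$$\langle X\rangle\le\delta^2L^2,\qquad\delta^2=CN^{-1}\log N .$$

*(i) Changing the width is cheap.* We claim that

$$|F_{n+1}-F_n|\le CLN^{-1/3}.\tag{15}$$

Let $S'$ be obtained from $S$ by deleting a column in the middle third and closing the gap. Then $H(S)-H(S')$ is a sum of pair terms. At range $r$, pairs meeting the column have coefficient $O(r^{-3})$, and pairs straddling it have coefficient $O(r^{-4})$.

Assign each pair to the site $x$ of the column in the row of its left member. Each site receives weight $O(1/r)$ from ranges in $[r,2r]$. If both spins of every pair are replaced by $S_x$, the terms assigned to $x$ sum to $\varepsilon_0+O(|S_x^3|+1/d_x)$.

Averaged over the choice of column and over $x$, the replacement changes a spin at distance $O(r)$ by at most $C\min(1,r\delta)$ in the mean. Summing over dyadic $r$, some column satisfies

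$$\langle|\mathcal E(S)-\mathcal E(S')|\rangle\le CL\delta\log(1/\delta)+C\log L\le CLN^{-1/3}.$$

Deleting spins cannot lower $\mathcal S$, which gives one half of (15). For the other half, draw $S'$ from its Gibbs state, form $S$ by duplicating a column, and smear the new spins. The same estimate applies.

*(ii) There is a line with little energy near it.* Put $t=N^{1/6}$, and let $\Sigma$ be the strip of columns within $2t$ of the center. Compare the Gibbs state with the law in which the spins of $\Sigma$ are replaced by smeared copies of $e_2$.

The interaction of $\Sigma$ with its complement is $O(L\log t)$. So is the excess of the new energy of $\Sigma$ over $\varepsilon_0|\Sigma|$. The smearing costs $O(L)$. By (7), $\langle X_\Sigma\rangle\le CL\log N$.

Hence there is a line between two columns, within $t$ of the center, for which the strip $\Sigma'$ of $w^4$ columns on each side satisfies

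$$\langle X_{\Sigma'}\rangle\le CLw^4t^{-1}\log N .$$

Let the line divide $\Lambda$ into $\Lambda_\pm$, of widths $n_\pm$. Define

$$\mathcal E^\#=K_{\Lambda_-}+K_{\Lambda_+}+\Gamma+Q+w^{18}\Pi,$$

$$\Pi=X_{\Sigma'\cap\Lambda_-}+X_{\Sigma'\cap\Lambda_+}+\sum_{\rm cut\ bonds}(S_x^1-S_y^1)^2 .$$

We have $\Pi\le X_{\Sigma'}$. The removed $V$ terms are at most $CX_{\Sigma'}+CLw^{-8}$ in absolute value. Therefore

$$\langle\mathcal E^\#-\mathcal E\rangle\le CL/\log N.\tag{16}$$

*(iii) The cut can be repaired.* Let $F^\#_{2n}$ be the free energy of $\mathcal E^\#$ on the $2n\times L$ rectangle cut in the middle. We claim that

$$F_{2n}\le F_{2n}^\#+CL/\log N.\tag{17}$$

It suffices to construct, for every $S$, a configuration $S'$ that differs from $S$ only within distance $w$ of the cut and satisfies

$$\mathcal E(S')\le\mathcal E^\#(S)+CL/\log N .$$

Indeed, one can then fix the outer spins and compare the minima over the inner ones. Smearing the minimizer of $\mathcal E$ costs $O(wLT\log(1/T))$.

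Divide the rows into segments of $w^4$ rows. Call a segment quiet if its share of $\Pi$ is at most $w^{-12}$. In a quiet segment, the spins in the two $w^4\times w^4$ boxes beside the cut lie within $Cw^{-4}$ of in-plane unit vectors $b_-$ and $b_+$. Their first components differ by at most $Cw^{-4}$.

So $b_+$ is within $Cw^{-2}$ either of $b_-$ or of its mirror image $(b_-^1,-b_-^2,0)$. In the first case we change nothing. In the second we insert the Néel wall joining $b_-$ to its mirror image. All other segments are left unchanged.

Consider $\mathcal E(S')-[\mathcal E^\#(S)-w^{18}\Pi(S)]$. Its edge terms total $O(w)$. The other terms are pairs with a member within $w$ of the cut, of weight $O(r^{-3})$, and straddling pairs, of weight $O(r^{-5})$. Assign each to the row of one member by a translation-invariant rule. Each row receives weight $O(w)$, of which $O(1/w)$ comes from ranges above $w^2$.

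Take a row of a quiet segment, more than $w^2$ from its ends. Replacing the spins by the ideal one-dimensional profiles changes its contribution by $O(1/w)$. The ideal profile before repair has zero cut energy, since it is constant on each side and carries no charge. After repair its energy per row is at most $C/\log w$, by Lemma 2.

The rows near the ends contribute $O(w^3)$ per segment. A segment that is not quiet contributes $O(w^5)$, which is less than its share of $w^{18}\Pi$. An incomplete last segment contributes $O(w^5)$. This proves (17).

*(iv) The cut model is reflection positive.* Put the origin at the midpoint of the cut. For $v$ supported on the left and $p=(p_2,p_3)\in\mathbb R^2$, let

$$\Phi v(p)=\sqrt{\frac D{2\pi|p|}}\int\tilde v(r)\cdot\nabla e^{|p|r_1+i(p_2r_2+p_3r_3)}\,d^3r .$$

The charge of $\Theta v$ is minus the mirror image of the charge of $v$. Also

$$\frac1{|r|}=\int\frac{d^2p}{2\pi|p|}\,e^{-|p||r_1|+i(p_2r_2+p_3r_3)} .$$

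Hence the cross term of $Q$ between the two halves is $-2\,{\rm Re}\,(\Phi S_-,\Phi\Theta S_+)_{L^2}$.

Append to $\Phi v$ the values $w^9v_x^1$ on the column next to the cut. Call the result $\Phi'v$, regarded as a vector in a real Hilbert space. Then

$$\mathcal E^\#=\mathcal G_-(S_-)+\mathcal G_+(\Theta S_+)+\|\Phi'(S_--\Theta S_+)\|^2 .$$

The symmetric model of width $2n_\pm$ has the same form, with $\mathcal G_\pm$ on both sides.

We apply the Gaussian domination argument of Ref. [16]. Fix a vector $\eta$, write $e^{-\|\cdot-\eta\|^2/T}$ as a Fourier integral, and use the Cauchy–Schwarz inequality. With $Y=(\Phi'(S_--\Theta S_+),\eta)$, this gives

$$\int e^{-(\mathcal E^\#\mp2Y+\|\eta\|^2)/T}\le e^{-(F^\#_{2n_-}+F^\#_{2n_+})/2T}.$$

Add the two signs, and use the original Gibbs state as a trial law. By (15), (16), (17) and $|2n_\pm-L|\le2t$,

$$2\langle|Y|\rangle\le\|\eta\|^2+CL/\log N.\tag{18}$$

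Finally, for $0<\epsilon<1$ choose $\eta(p)=i\epsilon L^2p_2|p|^{-1/2}\mathbf 1_{|p|\le\epsilon/L}$, with zero appended components. Then $\|\eta\|^2=C\epsilon^5L$.

On the support of $\eta$, the exponential in $\Phi$ is $1+O(\epsilon)$ throughout the sample. The total $e_2$ component of $S_--\Theta S_+$ is $\sum_{x\in\Lambda}S_x\cdot e_2$. The leading terms from the other components drop out, being imaginary or odd in $p_3$. Hence

$$Y=c\,\epsilon^4L\Big(\int_\Omega\sigma\cdot e_2+O(\epsilon)\Big).$$

Taking $\epsilon=(\log N)^{-1/5}$ in (18) gives $\langle|\int_\Omega\sigma\cdot e_2|\rangle\le C(\log N)^{-1/5}$. The $e_1$ component follows by the symmetry of the square. The $e_3$ component is at most $\delta$ in the mean. ∎

We conclude that the criterion of Ref. [8] for a circular phase, $M_\phi\to1$, fails for weak dipolar coupling in every order of limits. That work attributed four-domain patterns to an added anisotropy, but the model generates one by itself. In the range $T^{-1}\le L\ll T^{-31/30}$, (2) shows that both features of closure domains hold together in zero field: the spins lie along the axes and the flux is closed.

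We should state what has not been proved. The constant $D_0$ is not explicit, so the simulated value $D=0.1$ is not certified. We do not establish the transition at fixed temperature, or its exponents. In zero field we obtain no lower bound on $M_\phi$, because our estimates do not distinguish Landau's pattern from closure patterns with more cells. The weak field of Theorem 2 makes that selection, and removing it would require a sharper comparison of wall energies.

---

[1] M. Biskup, L. Chayes and S. A. Kivelson, arXiv:math-ph/0608009; M. Biskup and N. Crawford, arXiv:1011.1620.

[2] A. Giuliani, J. L. Lebowitz and E. H. Lieb, arXiv:0707.3760.

[3] A. Giuliani, *Long range order for lattice dipoles*, arXiv:0803.3576.

[4] S. V. Maleev, Sov. Phys. JETP **43**, 1240 (1976).

[5] L. Landau and E. Lifshitz, Phys. Z. Sowjetunion **8**, 153 (1935).

[6] A. DeSimone, R. V. Kohn, S. Müller and F. Otto, Commun. Pure Appl. Math. **55**, 1408 (2002).

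[7] R. Ignat and F. Otto, *A compactness result for Landau state in thin-film micromagnetics*, arXiv:1009.1649.

[8] F. Matsubara and J. Sasaki, arXiv:cond-mat/9604190.

[9] *Phase transition in two-dimensional magnetic systems with dipolar interactions*, arXiv:1109.1840; *Magnetic properties of two-dimensional nanodots: ground state and phase transition*, arXiv:1309.7631.

[10] M. Dantziger, B. Glinsmann, S. Scheffler, B. Zimmermann and P. J. Jensen, arXiv:cond-mat/0208324.

[11] A. V. Syromyatnikov, arXiv:0802.0958.

[12] O. Regev and N. Stephens-Davidowitz, *An inequality for Gaussians on lattices*, SIAM J. Discrete Math. **31**, 749 (2017).

[13] T. M. Price, *An inequality for the heat kernel on an Abelian Cayley graph*, Electron. Commun. Probab. **22** (2017).

[14] M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).

[15] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

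[16] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
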